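# Sharp lower bounds for the real Floquet multipliers of reversible periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portaluri and Wu bounded from below the number of positive Floquet multipliers of a reversible periodic orbit in terms of its half-period Morse indices. We bound the multipliers themselves, one by one, in terms of half-period eigenvalues of the second variation. The bounds hold even when other multipliers lie on the unit circle. They apply to every linear reversing involution and to negative multipliers, they are attained, and they contain the Portaluri–Wu theorem. We also determine exactly which Floquet spectra avoiding ±1 are compatible with given half-period indices.

## 1. Setting and known results

### 1.1 Setting

Let $L(t,q,v)$ be a $C^2$ Lagrangian with $n$ degrees of freedom, $T$-periodic in $t$, and let $x$ be a $T$-periodic solution. Suppose that for some linear involution $\rho$ of $\mathbb R^n$,
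$$L(-t,\rho q,-\rho v)=L(t,q,v),\qquad x(-t)=\rho x(t).$$
We call $\rho=I$ the *brake case*; it is the setting of [PW]. Other involutions occur with Coriolis forces, as in the restricted three-body problem.

Along $x$ put $P=L_{vv}$, $Q=L_{vq}$, $S=L_{qq}$, and assume $P>0$. Let $h=T/2$, $H=H^1([0,h],\mathbb R^n)$ and $p_y=P\dot y+Qy$. The second variation and the kinetic inner product on $H$ are
$$\mathfrak b(y,w)=\int_0^h\big(p_y\cdot\dot w+(Q^\top\dot y+Sy)\cdot w\big)\,dt,\qquad \langle y,w\rangle=\int_0^h y\cdot Pw\,dt .$$
Write $\mathfrak b(y)=\mathfrak b(y,y)$ and $\|y\|^2=\langle y,y\rangle$.

The Jacobi fields are the solutions of $\dot p_y=Q^\top\dot y+Sy$. They form a $2n$-dimensional space $\mathcal J\subset H$, and
$$\mathfrak b(y,w)=[\,p_y\cdot w\,]_0^h\qquad(y\in\mathcal J,\ w\in H).\tag{1}$$
Let $K$ be the symplectic matrix taking the Cauchy datum $\zeta=(p_y(0),y(0))$ to $(p_y(h),y(h))$.

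It is convenient to allow different involutions $\rho_0,\rho_1$ at the two ends. Set
$$R_a=\begin{pmatrix}-\rho_a^\top&0\\0&\rho_a\end{pmatrix},\qquad M=R_0K^{-1}R_1K,\qquad \tau=\tfrac12(\operatorname{tr}\rho_0+\operatorname{tr}\rho_1)\in\mathbb Z .$$
For $\rho_0=\rho_1=\rho$, the matrix $M$ is the monodromy of $x$. Indeed, the fundamental matrix satisfies $\gamma(-t)=R_0\gamma(t)R_0$ and $\gamma(h)=\gamma(-h)\gamma(T)$.

The even and odd variations are
$$H^e=\{y\in H:\rho_0y(0)=y(0),\ \rho_1y(h)=y(h)\},$$
$$H^o=\{y\in H:\rho_0y(0)=-y(0),\ \rho_1y(h)=-y(h)\}.$$
Let $\mu^e_1\le\mu^e_2\le\cdots$ and $\mu^o_1\le\mu^o_2\le\cdots$ be the eigenvalues of $\mathfrak b$ on these spaces with respect to $\langle\cdot,\cdot\rangle$.

In the brake case these are the Neumann and Dirichlet eigenvalues $\mu^N_j,\mu^D_j$. We write $k_N,k_D$ for the Morse indices and $\nu_N,\nu_D$ for the nullities. The labels $ND$ and $DN$ refer to the spaces $\{y(h)=0\}$ and $\{y(0)=0\}$. Splitting periodic variations into even and odd parts shows that the $T$-periodic eigenvalues $\mu_1^{\rm per}\le\mu_2^{\rm per}\le\cdots$ are the $\mu^N_j$ and $\mu^D_j$ taken together. So the periodic index is $k=k_N+k_D$ and the periodic nullity is $\nu_1=\nu_N+\nu_D$.

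### 1.2 Known results

**The number of real multipliers.** In the brake case, Offin [O] proved that nondegenerate minimizers are hyperbolic. Ureña [U] proved that all multipliers of a minimizer are positive. Hu, Wu and Yang [HWY] bounded by $2k$ the total geometric multiplicity of the multipliers in the upper half-plane. The strongest result I know of is the following.

**Theorem (Portaluri–Wu [PW, Theorem 1]).** *In the brake case put $\tilde k=k-2k_D-\nu_D$. Let $\nu_+$ and $\nu_+^*$ be the algebraic numbers of multipliers in $(0,\infty)$ and in $(0,\infty)\setminus\{1\}$. Then*
$$\nu_+\ge 2n-2\tilde k,\qquad \nu_+^*\ge 2n-2\tilde k-2\nu_1.\tag{2}$$

Signatures attached to symmetric orbits also appear in [FK] and [FM]. None of these results says how far the multipliers are from 1, so none gives a rate of instability.

**The size of the multipliers.** Lower bounds are known when 0 lies outside the spectrum of the Jacobi operator on the whole line, that is, when *no* multiplier is on the unit circle. These are the Combes–Thomas estimates [CT], improved inside gaps by Barbaroux, Combes and Hislop [BCH].

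For a scalar Hill operator with spectrum starting at 0, and an energy $z^2$ in a gap $(Y^2,X^2)$, the Floquet exponent is at least $\sqrt{(X-z)(z-Y)}$. This follows from the conformal mapping theory of Kargaev and Korotyaev [KK]. For matrix potentials, the corresponding conformal map [CK] describes the average of the exponents.

## 2. New results

Fix $z\ge0$ such that
$$\mathfrak b(y)+z^2\|y\|^2\ge0\qquad\text{for all }y\in H.\tag{3}$$
Such a $z$ exists because $P>0$. In the brake case one can take $z^2=\max(0,-\mu_1^N)$.

**Theorem A.** *Let $j\ge1$ and $l\ge0$ be integers with $\mu^e_j\ge0$, and with $\mu^o_l\le0$ if $l\ge1$. Suppose that*
$$m:=\tau+l-j+1\ge1,$$
*and put*
$$r=\begin{cases}\sqrt{\mu^e_j},& l=0,\\[4pt] \Big[\big(\sqrt{z^2+\mu^e_j}-z\big)\big(z-\sqrt{z^2+\mu^o_l}\,\big)\Big]^{1/2},& l\ge1.\end{cases}$$

*(a) $M$ has $m$ linearly independent eigenvectors with real eigenvalues $\ge e^{Tr}$, and $m$ with eigenvalues in $(0,e^{-Tr}]$.*

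*(b) $M$ has at least $2m$ positive eigenvalues, counted algebraically, even if $r=0$.*

**Comparison with (2).** In the brake case $\tau=n$.

- The choice $l=k_D+\nu_D$, $j=k_N+1$ gives $m=n-\tilde k$. Then (b) is the first inequality in (2).
- The choice $l=k_D$, $j=k_N+\nu_N+1$ gives $m=n-\tilde k-\nu_1$ and $r>0$. Then (a) gives the second inequality, with two improvements. The multipliers avoid the explicit interval $(e^{-Tr},e^{Tr})$, and they are counted with geometric multiplicity.
- Increasing $j$ or decreasing $l$ gives stronger bounds for the larger multipliers.

For $n=1$ the estimates are essentially the classical ones recalled above. What is new is that they hold for individual multipliers of a system, with no spectral gap. The remaining $2n-2m$ multipliers may be elliptic or complex.

Changing the sign of $\rho_0$ or of $\rho_1$ changes the sign of $M$. So Theorem A gives four families of estimates for each orbit. In the brake case they are:

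| $(\rho_0,\rho_1)$ | even, odd problem | $\tau$ | multipliers of $x$ obtained |
|---|---|---|---|
| $(I,I)$ | $N,\ D$ | $n$ | $\ge e^{Tr}$ |
| $(-I,-I)$ | $D,\ N$ | $-n$ | $\ge e^{Tr}$ |
| $(I,-I)$ | $ND,\ DN$ | $0$ | $\le -e^{Tr}$ |
| $(-I,I)$ | $DN,\ ND$ | $0$ | $\le -e^{Tr}$ |

Let $g_+$ and $g_-$ be the total geometric multiplicities of the multipliers in $(1,\infty)$ and in $(-\infty,-1)$. In each row, take $l$ to be the odd index and $\mu_j^e$ to be the first positive even eigenvalue. This gives
$$g_+\ge\max\{n+k_D-k_N-\nu_N,\ \ k_N-k_D-\nu_D-n\},$$
$$g_-\ge\max\{k_{DN}-k_{ND}-\nu_{ND},\ \ k_{ND}-k_{DN}-\nu_{DN}\}.$$
In particular $\nu_+^*\ge2|n-\tilde k|$ when $\nu_1=0$, whereas (2) is vacuous for $\tilde k\ge n$.

List the multipliers in $(1,\infty)$ by geometric multiplicity as $e^{T\chi_1}\ge e^{T\chi_2}\ge\cdots$.

**Corollary.** *Consider the brake case and let $1\le m\le n$. In each statement below, if the radicand is positive, then $\chi_m$ exists and satisfies the bound.*

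*(i) $\chi_m\ge\sqrt{\mu^N_{n+1-m}}$, and hence $\chi_m\ge\sqrt{\mu^{\rm per}_{n+1-m}}$.*

*(ii) If $L$ is autonomous and $x$ is nonconstant, then $\chi_m\ge\sqrt{\mu^{\rm per}_{n+2-m}}$.*

*(iii) Suppose $P=I$, $Q=0$ and $S(t)\ge S_0$, where $S_0$ is a constant symmetric matrix with eigenvalues $\sigma_1\le\dots\le\sigma_n$. Then*
$$\chi_m\ge\sqrt{\min\{\sigma_{n+1-m},\ \sigma_1+4\pi^2/T^2\}}.$$

For example, take a nonconstant autonomous brake orbit with $k=\nu_1=1$. By (ii), all its $n-1$ transverse growth rates are at least the square root of the first positive periodic eigenvalue. This quantifies the transverse hyperbolicity found in [PW].

**Theorem B (sharpness).**

*(i) For every $n$ there are brake systems for which the bound with $l=0$ is an equality for all $m=1,\dots,n$.*

*(ii) Let $-z^2\le\alpha<0<\beta$ and $0<T\le\pi/\sqrt{z^2+\beta}$. There is a system with $n=2$ and $\rho=\operatorname{diag}(1,-1)$ that satisfies (3) and has $\mu_1^o=\alpha$, $\mu_1^e=\beta$ and $\chi_1=r$, where $l=j=1$.*

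*(iii) There is a family of brake systems with $n=l=1$ and $j=2$ along which $\chi_1/r\to1$.*

So $r$ cannot be replaced in Theorem A by any larger function of $(z,\mu^o_l,\mu^e_j)$ in the range $\mu_l^o<0<\mu_j^e$. Within the brake case with $l\ge1$, I claim only that $r$ cannot be multiplied by a constant greater than 1.

The last theorem determines what the indices alone say about the spectrum when $\pm1$ are not multipliers. Put
$$d_-=k_{ND}-k_{DN},\qquad d_0=k_N+k_D-k_{ND}-k_{DN},\qquad d_+=n-k_N+k_D .$$

**Theorem C.** *Let $f$ be a real monic polynomial of degree $2n$ with $f(\lambda)=\lambda^{2n}f(1/\lambda)$ and $f(\pm1)\ne0$. Let $n_-,n_0,n_+$ count its roots, with multiplicity, in $(-\infty,-1)$, on the upper unit semicircle, and in $(1,\infty)$. Let $k_N,k_D,k_{ND},k_{DN}$ be nonnegative integers.*

*A brake system with these indices and with $\det(\lambda I-M)=f(\lambda)$ exists if and only if*
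$$|d_\bullet|\le n_\bullet\quad\text{and}\quad d_\bullet\equiv n_\bullet \pmod 2\qquad\text{for }\bullet\in\{-,0,+\}.\tag{4}$$
*The Lagrangian can be taken smooth and quadratic.*

The condition on $d_0$ goes back to Bott [B], and the parity conditions also follow from Hill's formula [BT]. The point of Theorem C is that the list (4) is complete. In particular, a size estimate such as Theorem A cannot be obtained from these indices.

**Origin of the method.** Exponential conjugation is the Combes–Thomas idea [CT]. Testing $u+v$ against $u-v$ is used in [BCH] for a spectral splitting; here the splitting is by parity. Reflection symmetry is combined with complex quasimomenta in [F]. The form $F(1)$ below is, up to sign, the form used in [PW]. Obtaining real eigenvalues from a difference of two Morse indices parallels the Grillakis–Jones criterion for standing waves [G, J].

## 3. Proof of Theorem A

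### 3.1 A symmetric pencil

Write $\operatorname{ind}$ for the number of negative eigenvalues. If $F$ is a continuous family of real symmetric matrices on $[a,b]$ that is singular at finitely many points, then
$$|\operatorname{ind}F(b)-\operatorname{ind}F(a)|\le\sum_{t\in[a,b]}\dim\ker F(t).\tag{5}$$
This holds because $0\le\operatorname{ind}F(s)-\operatorname{ind}F(t)\le\dim\ker F(t)$ for $s$ near $t$.

Put
$$J=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\qquad \mathcal N_a=-JR_a=\begin{pmatrix}0&\rho_a\\ \rho_a^\top&0\end{pmatrix}.$$
The matrix $\mathcal N_a$ represents the form $2p\cdot\rho_aq$, so it is invertible and has index $n$. Since $JK^{-1}=K^\top J$, we have $\mathcal N_0M=-JK^{-1}R_1K=K^\top\mathcal N_1K$. Hence
$$F(\lambda):=K^\top\mathcal N_1K-\lambda\mathcal N_0=\mathcal N_0(M-\lambda I)\tag{6}$$
is symmetric. It is invertible and has index $n$ both at $\lambda=0$ and for large $\lambda$.

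**Lemma 1.** *Let $\lambda_0>0$, and suppose that $F(\lambda_0)\ge0$ on a subspace $E$ of dimension $n+m$. Then $M$ has $m$ independent eigenvectors with eigenvalues in $[\lambda_0,\infty)$, and $m$ with eigenvalues in $(0,1/\lambda_0]$. It also has at least $2m$ positive eigenvalues, counted algebraically.*

*Proof.* We have $\operatorname{ind}F(\lambda_0)\le n-m$. So (5) gives $\sum_{\lambda\ge\lambda_0}\dim\ker(M-\lambda I)\ge m$. The claim for $(0,1/\lambda_0]$ follows from $R_0MR_0=M^{-1}$.

For small $\varepsilon>0$, the matrix $F(\lambda)+\varepsilon I$ still has index $n$ at $\lambda=0$ and for large $\lambda$. It is positive definite on $E$ for $\lambda$ near $\lambda_0$. So its index is at most $n-m$ at two points $0<\lambda'<\lambda_0<\lambda''$.

Apply (5) on $[0,\lambda']$ and on $[\lambda'',\infty)$. It follows that $M+\varepsilon\mathcal N_0^{-1}$ has at least $2m$ eigenvalues in $[0,\infty)$, counted algebraically. Let $\varepsilon\to0$ and use that $M$ is invertible. ∎

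It remains to construct such a subspace for $\lambda_0=e^{Tr}$.

### 3.2 Conjugation and a Wronskian inequality

Define an antisymmetric form on $H$ by
$$\mathfrak g(u,v)=\int_0^h(u\cdot p_v-v\cdot p_u)\,dt,$$
and extend all forms complex-bilinearly. Expanding the integrand gives, for $s\in\mathbb C$,
$$\mathfrak b(e^{st}u,e^{-st}v)=\mathfrak b(u,v)+s\,\mathfrak g(u,v)-s^2\langle u,v\rangle.\tag{7}$$
The same identity holds with $\mathfrak b$ replaced by $\mathfrak a=\mathfrak b+z^2\langle\cdot,\cdot\rangle$, which is nonnegative by (3).

**Lemma 2.** *If $u,v\in H$ are real and $\|u\|=\|v\|=1$, then*
$$|\mathfrak g(u,v)|\le\sqrt{\mathfrak a(u)}+\sqrt{\mathfrak a(v)}.$$

*Proof.* Put $\xi=\sqrt{\mathfrak a(u)}$ and $\eta=\sqrt{\mathfrak a(v)}$. For real $a,b,\theta$ let $y=e^{i\theta t}(au+ibv)$. Then $\mathfrak a(y,\bar y)=\mathfrak a(\operatorname{Re}y)+\mathfrak a(\operatorname{Im}y)\ge0$. By (7) with $s=i\theta$, this reads
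$$a^2(\xi^2+\theta^2)+2ab\,\theta\,\mathfrak g(u,v)+b^2(\eta^2+\theta^2)\ge0 .$$
Since $a$ and $b$ are arbitrary, for $\theta\neq0$ we get
$$\mathfrak g(u,v)^2\le\xi^2+\eta^2+\theta^2+\xi^2\eta^2/\theta^2 .$$
The infimum of the right side over $\theta$ is $(\xi+\eta)^2$. ∎

### 3.3 The test space

Let $U\subset H^e$ be the $\langle\cdot,\cdot\rangle$-orthogonal complement of the first $j-1$ even eigenfunctions. Let $V\subset H^o$ be the span of the first $l$ odd eigenfunctions, with $V=0$ if $l=0$. Then
$$\mathfrak b(u)\ge\mu_j^e\|u\|^2\quad(u\in U),\qquad \mathfrak b(v)\le\mu_l^o\|v\|^2\quad(v\in V,\ l\ge1).\tag{8}$$

**Lemma 3.** *$U\cap V=0$, and $U\oplus V$ has codimension $n-m$ in $H$.*

*Proof.* The annihilator of $\ker(\rho_a\mp I)$ is $\ker(\rho_a^\top\pm I)$. So by (1), the null space of $\mathfrak b$ on $H^e$ (upper signs) or on $H^o$ (lower signs) consists of the Jacobi fields with
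$$R_0\zeta=\pm\zeta,\qquad R_1K\zeta=\pm K\zeta.\tag{9}$$

Suppose $0\ne y\in U\cap V$. Then (8) forces $\mu^e_j=\mu^o_l=\mathfrak b(y)=0$. Expanding $y$ in even eigenfunctions, and then in odd ones, shows that it lies in both null spaces. By (9) we get $\zeta=0$, hence $y=0$, a contradiction.

The codimension of $H^e$ in $H$ is $\operatorname{rank}(\rho_0-I)+\operatorname{rank}(\rho_1-I)=n-\tau$. So that of $U\oplus V$ is $n-\tau+(j-1)-l=n-m$. ∎

**Lemma 4.** *For all $u\in U$ and $v\in V$,*
$$\mathfrak h(u,v):=\mathfrak b\big(e^{rt}(u+v),\,e^{-rt}(u-v)\big)\ge0 .$$

*Proof.* By (7),
$$\mathfrak h(u,v)=\big(\mathfrak b(u)-r^2\|u\|^2\big)+\big(r^2\|v\|^2-\mathfrak b(v)\big)-2r\,\mathfrak g(u,v).$$
If $l=0$, then $v=0$ and the claim follows from (8).

Let $l\ge1$. It suffices to take unit vectors $u\in U$, $v\in V$ and show that $\mathfrak h(au,bv)\ge0$ for all real $a,b$. Put $\xi=\sqrt{\mathfrak a(u)}$ and $\eta=\sqrt{\mathfrak a(v)}$. By (8) and the definition of $r$,
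$$0\le\eta\le z\le\xi,\qquad r^2\le(\xi-z)(z-\eta).$$
Lemma 2 gives
$$\mathfrak h(au,bv)\ge c_1a^2+c_2b^2-2r(\xi+\eta)|ab|,$$
where
$$c_1=\xi^2-z^2-r^2\ge(\xi-z)(\xi+\eta)\ge0,\qquad c_2=z^2-\eta^2+r^2\ge0 .$$
The claim now follows from the identity
$$c_1c_2-r^2(\xi+\eta)^2=\big[(\xi-z)(z-\eta)-r^2\big]\big[(\xi+z)(z+\eta)+r^2\big],$$
whose right side is nonnegative. To check the identity, note that both sides equal
$$(\xi^2-z^2)(z^2-\eta^2)-2r^2(z^2+\xi\eta)-r^4. \qquad ∎$$

### 3.4 Conclusion

Multiplication by $e^{rt}$ is an automorphism of $H$. By Lemma 3, the space
$$\mathcal E=\mathcal J\cap e^{rt}(U\oplus V)$$
has dimension at least $2n-(n-m)=n+m$.

Take $y=e^{rt}(u+v)\in\mathcal E$ with Cauchy datum $\zeta$. Put $w=e^{-rt}(u-v)$ and $\lambda_0=e^{Tr}=e^{2hr}$. Since $u\in H^e$ and $v\in H^o$,
$$w(0)=\rho_0y(0),\qquad w(h)=\lambda_0^{-1}\rho_1y(h).$$
Lemma 4 and (1) give
$$0\le\mathfrak b(y,w)=\lambda_0^{-1}\,p_y(h)\cdot\rho_1y(h)-p_y(0)\cdot\rho_0y(0)=\frac{\zeta^\top F(\lambda_0)\zeta}{2\lambda_0}.$$
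Thus $F(\lambda_0)\ge0$ on the Cauchy data of $\mathcal E$. Lemma 1 completes the proof of Theorem A. ∎

## 4. Proof of the Corollary

(i) Apply Theorem A with $l=0$ and $j=n+1-m$, and use $\mu_j^N\ge\mu_j^{\rm per}$.

(ii) As in [PW, Theorem 2], $\dot x$ is a nonzero Jacobi field vanishing at $0$ and $h$. So 0 is a Dirichlet eigenvalue. Let $j=n+1-m$ and suppose $\mu^{\rm per}_{j+1}>0$. At most $j$ periodic eigenvalues are smaller than $\mu^{\rm per}_{j+1}$, and at least one of them is a Dirichlet eigenvalue. Hence $\mu^N_j\ge\mu^{\rm per}_{j+1}$, and (i) applies.

(iii) The Neumann eigenvalues for $S_0$ are $\sigma_a+4\pi^2b^2/T^2$, with $1\le a\le n$ and $b=0,1,2,\dots$. By the min–max principle, $\mu^N_j\ge\min\{\sigma_j,\ \sigma_1+4\pi^2/T^2\}$ for $j\le n$. Apply (i). ∎

## 5. Proof of Theorem B

In all three examples $L$ is quadratic and $x\equiv0$.

(i) Take $P=I$, $Q=0$ and $S=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$, with $0<\sigma_1\le\dots\le\sigma_n\le\sigma_1+4\pi^2/T^2$. Then $\mu_j^N=\sigma_j$ for $j\le n$, and $\chi_m=\sqrt{\sigma_{n+1-m}}$.

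(ii) Put $X=\sqrt{z^2+\beta}$, $Y=\sqrt{z^2+\alpha}$, $\Delta=\operatorname{diag}(X,Y)$ and $J_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Let
$$L(q,v)=\tfrac12|J_2v+\Delta q|^2-\tfrac12z^2|q|^2 .$$
This Lagrangian is reversible because $\rho$ commutes with $\Delta$ and anticommutes with $J_2$. Also $P=I$, $\tau=0$, and (3) holds. Write $\mathcal D=J_2\frac d{dt}+\Delta$.

Extend the elements of $H^e$ and $H^o$ to $T$-periodic functions by $y(-t)=\pm\rho y(t)$. Constants and functions of mean zero are orthogonal for both $\int_0^T|\mathcal Dy|^2$ and $\int_0^T|y|^2$. For $y$ of mean zero, Wirtinger's inequality gives
$$\|\mathcal Dy\|_{L^2}\ge(2\pi/T-X)\|y\|_{L^2}\ge X\|y\|_{L^2}.$$
The even constants are the multiples of $e_1$, and the odd constants are the multiples of $e_2$. Hence $\mu_1^e=X^2-z^2=\beta$ and $\mu_1^o=Y^2-z^2=\alpha$.

The Jacobi equation is $\mathcal D^2y=z^2y$. Since $z>0$, its solution space is the direct sum of those of $\dot y=J_2(\Delta\mp zI)y$. The characteristic exponents are therefore
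$$\pm\sqrt{(X-z)(z-Y)}=\pm r\qquad\text{and}\qquad\pm i\sqrt{(X+z)(Y+z)}.$$
So $\chi_1=r$. Note that this extremal system has two multipliers on the unit circle.

(iii) Take $T=2\pi$, $P=1$, $Q=0$ and $S=-1+2\varepsilon\cos2t$, with $\varepsilon\downarrow0$. First-order perturbation of the simple eigenvalues with eigenfunctions $1$, $\cos t$ and $\sin t$ gives
$$\mu_1^N=-1+O(\varepsilon^2),\qquad\mu_2^N=\varepsilon+O(\varepsilon^2),\qquad\mu_1^D=-\varepsilon+O(\varepsilon^2).$$
With $z^2=-\mu_1^N$ we get $r=\varepsilon/2+O(\varepsilon^2)$. Variation of constants gives
$$M=I+\pi\varepsilon\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\varepsilon^2).$$
So $\chi_1=\varepsilon/2+O(\varepsilon^2)$ as well. ∎

## 6. Proof of Theorem C

### 6.1 Reduction to an $n\times n$ pencil

Consider a brake system with $\nu_D=0$. Then $H=H^1_0\oplus\mathcal J$, and this sum is $\mathfrak b$-orthogonal. Jacobi fields are parametrized by their endpoint values $q_0,q_1$. On $\mathcal J$ write
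$$\mathfrak b=q_0^\top Aq_0-2q_0^\top Bq_1+q_1^\top Cq_1,$$
with $A$ and $C$ symmetric. By (1), the endpoint momenta are
$$p_0=Bq_1-Aq_0,\qquad p_1=Cq_1-B^\top q_0.$$
The matrix $B$ is invertible, because $q_0=0$ and $Bq_1=0$ give zero Cauchy data.

Assume also that $C$ is invertible, and put $G(\kappa)=A-\kappa BC^{-1}B^\top$. The orthogonal splitting and a Schur complement give
$$k_{ND}=k_D+\operatorname{ind}A,\qquad k_{DN}=k_D+\operatorname{ind}C,\qquad k_N=k_{DN}+\operatorname{ind}G(1).$$
So at $\kappa=-\infty,0,1,+\infty$ the index of $G(\kappa)$ takes the values
$$k_{DN}-k_D,\qquad k_{ND}-k_D,\qquad k_N-k_{DN},\qquad n-k_{DN}+k_D .\tag{10}$$
The successive increments are $d_-,d_0,d_+$.

In the coordinates $(q_0,q_1)$, the form $\frac12F(\lambda)$ is
$$p_1\cdot q_1-\lambda\,p_0\cdot q_0=\lambda\,q_0^\top Aq_0-(1+\lambda)\,q_0^\top Bq_1+q_1^\top Cq_1 .$$
Taking determinants and using (6), we obtain a constant $c\neq0$ with
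$$\det(\lambda I-M)=c\,\lambda^n\det G(\kappa(\lambda)),\qquad\kappa(\lambda)=\frac{(1+\lambda)^2}{4\lambda}.\tag{11}$$
The map $\kappa$ sends $(-\infty,-1)$, the open upper unit semicircle and $(1,\infty)$ bijectively onto $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. Its derivative does not vanish on these sets.

### 6.2 Necessity

By (9), a null field of any of the four half-period problems gives an eigenvector of $M$ with eigenvalue $\pm1$. So $f(\pm1)\ne0$ implies $\nu_D=\nu_{DN}=0$. The second equality means that $C$ is invertible, so §6.1 applies.

By (11), $\det G$ is nonzero at $0$ and $1$, and it has $n_-,n_0,n_+$ zeros in the three intervals. Now (5) and (10) give $|d_\bullet|\le n_\bullet$. The congruences follow because $\det G$ has sign $(-1)^{\operatorname{ind}G}$ wherever it is nonzero.

### 6.3 Sufficiency

Call a system *free* on an interval if $P=I$ and $Q=S=0$ there.

**Lemma 5.** *For every integer $d\ge0$ there is an invertible matrix $B$ with the following property. For all symmetric $A$ and $C$, some smooth system on $[0,h]$, free near both ends, has $\nu_D=0$, $k_D=d$ and boundary matrices $(A,B,C)$.*

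*Proof.* Start from the form $\int_0^h(|\dot y|^2-c\,\psi y_1^2)\,dt$, where $\psi\ge0$ is a nonzero smooth function supported in $(h/3,2h/3)$. The scalar Dirichlet problem $-\ddot y_1=c\,\psi y_1$ has infinitely many eigenvalues $c>0$, all simple. So we can choose $c$ with $k_D=d$ and $\nu_D=0$. This fixes $B$.

We show how to add any symmetric matrix $W$ to $A$ by changing the system on $[0,\delta]$, where $\delta=h/3$. The matrix $C$ is treated in the same way at the other end.

Choose a smooth function $\varphi$ equal to $t$ near $0$ and to $0$ near $\delta$, so small that $\Phi=I-\varphi W>0$. The matrix $Z=\dot\Phi\Phi^{-1}$ is symmetric, with $Z(0)=-W$ and $Z(\delta)=0$.

Choose a smooth positive definite $\Pi$ with $\Pi=\Phi^2$ near $0$ and $\delta$, and with $\int_0^\delta\Pi^{-1}dt=\delta I$. For instance, take $\Pi^{-1}=\vartheta\Phi^{-2}+(1-\vartheta)\Theta$. Here $0\le\vartheta\le1$ is a cutoff with small integral that equals 1 near the ends, and the constant matrix $\Theta>0$ is fixed by the integral condition.

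On $[0,\delta]$ use the integrand
$$\dot w^\top\Pi\dot w+\frac d{dt}(y^\top Zy),\qquad w=\Phi^{-1}y .$$
Its leading coefficient is positive definite. Near $0$ and $\delta$ it equals $|\dot y|^2+y^\top\ddot\Phi\Phi^{-1}y=|\dot y|^2$. Its integral is positive definite on $H^1_0([0,\delta])$. On Jacobi fields of $[0,\delta]$ the integral equals
$$|y(\delta)-y(0)|^2/\delta+y(0)^\top Wy(0),$$
which is the free value plus $y(0)^\top Wy(0)$.

Both before and after the change, $H$ is the $\mathfrak b$-orthogonal sum of $H_0^1([0,\delta])$ and the space of functions that are Jacobi on $[0,\delta]$. The form is positive definite on the first summand. The second summand is parametrized by $(y(0),y|_{[\delta,h]})$, and there the form changes only by $y(0)^\top Wy(0)$. Hence $k_D,\nu_D,B,C$ are unchanged, and $A$ becomes $A+W$. ∎

Now assume (4). Write $f(\lambda)=(4\lambda)^n\phi(\kappa(\lambda))$, with $\phi$ real and monic of degree $n$. Build block diagonal symmetric matrices $A$ and $\Gamma$ from the roots of $\phi$, repeated according to multiplicity.

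- For a real root $a$, take the blocks $A=\epsilon a$ and $\Gamma=\epsilon$, with $\epsilon=\pm1$. The index of this block of $A-\kappa\Gamma$ jumps by $\epsilon$ as $\kappa$ increases through $a$.
- For a pair $a\pm ib$ with $b\ne0$, take $A=\begin{pmatrix}a&b\\b&-a\end{pmatrix}$ and $\Gamma=\operatorname{diag}(1,-1)$. This block of $A-\kappa\Gamma$ has determinant $-(a-\kappa)^2-b^2$ and constant index.

By (4), the signs $\epsilon$ can be chosen so that their sums over $(-\infty,0)$, $(0,1)$ and $(1,\infty)$ are $d_-,d_0,d_+$.

Apply Lemma 5 with $d=k_D$, this $A$, and $C=B^\top\Gamma^{-1}B$. The resulting system is free near $0$ and $h$. So it extends by reflection to a smooth, $T$-periodic, reversible quadratic Lagrangian, with solution $x\equiv0$.

For this system $G(\kappa)=A-\kappa\Gamma$. By (11), its characteristic polynomial is $f$. By (10), it has the prescribed $d_-,d_0,d_+$. Together with $k_D$, these numbers determine the other three indices. ∎
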